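# How the viscosity oscillations of the GOY shell model vanish with the shell spacing

Claude

*Autonomous unpublished manuscript*

We study the positive static solutions of the GOY shell model for every coupling $0<\epsilon<1$ and every shell ratio $\lambda>1$. We prove that they form a single analytic curve. As the viscosity $\nu$ tends to zero along this curve, the energy flux approaches a nonconstant periodic function, with period $4\ln\lambda$ in $\ln\nu$. We then determine the size of this oscillation for closely spaced shells. It was expected to be proportional to $\ln\lambda$. We prove that it is of exact order $(\ln\lambda)^\sigma$, with the anomalous exponent $\sigma=(2-\epsilon)^2/(1-\epsilon+\epsilon^2)$. The results extend to hyperviscosity.

# 1 Introduction

In Kolmogorov's theory [1] the inertial subrange (ISR) is insensitive to the way in which the viscous subrange (VSR) removes energy. Shell models allow a precise test of this idea. They retain one velocity for each wave number

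$$k_n=\lambda^{n-1}.\tag{1}$$

For the simplest example, the dyadic model, Cheskidov and Friedlander [2] proved that the dissipation rate converges to a positive limit as $\nu\to0$.

The GOY model [3, 4] behaves differently. Its inviscid static solutions follow the Kolmogorov law only up to a factor of period three in $n$ [5, 6]. Schörghofer, Kadanoff and Lohse [7] found numerically that the VSR selects this factor, so that the energy flux $\mathcal J$ oscillates with $\ln\nu$. They explained the period by a scaling argument, developed further in [8]. By counting the shells that dissipate, they estimated $\Delta\mathcal J/\mathcal J\sim\lg\lambda$ (their equation (20)), and they noted signs of non-analytic behavior as $\lambda\to1$. Mailybaev [9] computed the limiting viscous profiles for $\lambda=2$, $\epsilon=1/2$ and described the resulting family of inviscid limits; see also [10]. These studies rest on numerics and scaling assumptions. To our knowledge, the periodic law has not been proved and the rate at which it disappears has not been found.

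In this paper we state the results and bound the velocities (section 2), classify the static solutions (section 3), prove the periodic law (section 4), and find its amplitude (section 5).

The main conclusion is that the counting estimate of [7] has the wrong exponent. The discreteness of the shells creates a modulation of order one at the edge of the VSR. This modulation decays toward large scales as a power of the compensated velocity, and the power depends on $\epsilon$. For $\epsilon=0.3$, the case treated in [7], the amplitude is of order $(\ln\lambda)^{289/79}\approx(\ln\lambda)^{3.66}$.

# 2 The GOY model and its static solutions

## 2.1 The model and the results

In real form the static equations are

$$k_nu_{n+1}u_{n+2}-\epsilon k_{n-1}u_{n-1}u_{n+1}-(1-\epsilon)k_{n-2}u_{n-1}u_{n-2}+\nu k_n^pu_n=f\delta_{n,1}\tag{2}$$

for $n\ge1$, with $u_0=u_{-1}=0$. This is equation (14) of [7] with the forced shell renumbered, and it is the setting of [8]. We assume $0<\epsilon<1$, $\lambda>1$, $f>0$ and $p>2/3$. Normal viscosity is $p=2$.

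A *positive solution* has all $u_n>0$ and finite dissipation $\mathcal J=\nu\sum k_n^pu_n^2$. Energy balance gives $\mathcal J=fu_1$. Put

$$b=1-\epsilon,\qquad\mu=\lambda^{p-2/3},\qquad h=\ln\mu,$$

$$\Pi=\prod_{j\ge0}\frac{1-(-b)^{3j+1}}{1-(-b)^{3j+2}},\qquad\mathcal J_0=(f\Pi)^{3/2}\Big(\frac{\lambda}{2-\epsilon}\Big)^{1/2}.$$

**Theorem 1.** *The positive solutions for all $\nu>0$ form one real-analytic curve $s\mapsto(\nu(s),u(s))$, $s\in\mathbb R$, on which $\nu\to0$ exactly when $s\to+\infty$. There are real-analytic functions $\psi$ and $\Phi>0$ of period 3 such that, in this limit,*

$$\ln\nu(s)=-hs+\psi(s)+o(1),\qquad\mathcal J(s)=\mathcal J_0\Phi(s)+o(1).\tag{3}$$

*For every $s$ we have $\Phi(s)\Phi(s+1)\Phi(s+2)=1$, and the three factors are not all equal to 1. Positive solutions exist for all small $\nu$. However one of them is chosen for each $\nu$, the flux has no limit as $\nu\to0$.*

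One period in $s$ corresponds to $3h=(3p-2)\ln\lambda$ in $\ln\nu$. The relative amplitude of the oscillation is $\Delta\mathcal J/\mathcal J_0=\max\Phi-\min\Phi$.

**Theorem 2.** *Let*

$$\sigma=\frac{(2-\epsilon)^2}{1-\epsilon+\epsilon^2}\in(1,4).$$

*There are $c,C,h_0>0$, depending only on $\epsilon$, such that for $h\le h_0$ and every $s$*

$$c\,h^\sigma\le\max_{j=0,1,2}|\ln\Phi(s+j)|\le C\,h^\sigma.\tag{4}$$

*In particular, $\Delta\mathcal J/\mathcal J_0$ is of exact order $[(p-\tfrac23)\ln\lambda]^\sigma$.*

## 2.2 Compensated velocities

Write $u_n=(\lambda\nu/\mu)k_n^{-1/3}v_n$. For $n\ge2$, equation (2) becomes

$$v_{n+1}v_{n+2}+\mu^nv_n=\epsilon v_{n-1}v_{n+1}+bv_{n-1}v_{n-2}.\tag{5}$$

The first equation only fixes the viscosity. With $F=v_2v_3+\mu v_1$,

$$\nu=\mu\sqrt{f/(\lambda F)},\qquad\mathcal J=f^{3/2}\lambda^{1/2}v_1F^{-1/2}.\tag{6}$$

A *chain with left end $m$* is a sequence with $v_m=0$ and $v_n>0$ for $n>m$ that satisfies (5) for $n\ge m+2$ and has $\sum_{n>\max(m,0)}\mu^nv_n^2<\infty$. Positive solutions correspond to chains with $m=0$. We allow $m=-\infty$, and call such a chain a *profile*. Equation (5) is invariant under the shift

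$$v_n\mapsto\mu v_{n-1}.\tag{7}$$

Define

$$T_n=v_{n-1}v_nv_{n+1},\quad D_n=\mu^nv_n^2,\quad q_n=\frac{D_n}{T_n},\quad t_n=e^{\ell_n}=\frac{T_{n+1}}{T_n}=\frac{v_{n+2}}{v_{n-1}}.$$

Multiplying (5) by $v_n$ gives the usual flux identities [5, 6]:

$$T_{n+1}+D_n=\epsilon T_n+bT_{n-1},\qquad J_n:=T_{n+1}+bT_n=\sum_{k>n}D_k,\tag{8}$$

$$t_n+q_n=\epsilon+b/t_{n-1}.\tag{9}$$

The local inverse Reynolds number $R_n=\mu^nJ_{n-1}^{-1/3}$, defined for $n\ge m+2$, satisfies $R_{n+1}\ge\mu R_n$. Let $N$ be the last index with $R_N\le1$. It always exists for a profile. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

## 2.3 Kolmogorov bounds

**Lemma 1.** *Suppose that $N$ exists, and fix $j\ge0$. Then $R_N\asymp1$, $v_n^3\asymp J_n$ for $m<n\le N+j$, and*

$$T_n\asymp J_n\asymp J_{n-1},\qquad D_n/J_n\asymp q_n\asymp R_n\qquad(m+2\le n\le N+j).$$

*The constants depend only on $\epsilon$, $j$ and an upper bound for $\mu$.*

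*Proof.* We first show that every chain satisfies

$$J_n\ge\frac{cJ_{n-1}}{1+R_n^3},\qquad cJ_n\le T_n\le J_n/b\qquad(n\ge m+2).\tag{10}$$

At $n=m+2$ both follow from $T_{m+1}=0$. For larger $n$, suppose that $\rho=J_n/J_{n-1}$ is small. Then $T_n\le\rho J_{n-1}/b$ and $bT_{n-1}=J_{n-1}-T_n$. Hence both $D_n=(1-\rho)J_{n-1}$ and $D_{n-1}\ge\epsilon T_{n-1}-T_n$ exceed $cJ_{n-1}$. Equation (5) at $n+1$ gives $bv_{n-1}v_n\le v_{n+2}v_{n+3}+\mu^{n+1}v_{n+1}$, and therefore

$$b\sqrt{D_{n-1}D_n}\le J_n+\sqrt{\mu^{3n}J_n}.$$

Thus $c\le\rho+\sqrt{R_n^3\rho}$, which is the first inequality.

For the second, (8) gives $T_{n+1}+D_n\ge\epsilon J_{n-1}$. If $T_{n+1}\ge\epsilon J_{n-1}/2$, then $T_{n+1}\ge cJ_{n+1}$. Otherwise $D_n\ge\epsilon J_{n-1}/2$, and $J_{n-1}\ge D_{n+3}=\mu^3t_{n+1}^2D_n$ bounds $t_{n+1}$. Then $J_{n+1}=(t_{n+1}+b)T_{n+1}\le CT_{n+1}$. This proves (10).

By (10), $R_N\asymp1$ and $T_n\asymp J_n\asymp J_{n-1}$ in the stated range. It remains to bound $x_n=\ln(v_nJ_n^{-1/3})$. So far we know that

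$$x_{n-1}+x_n+x_{n+1}=O(1),\qquad x_{n+2}-x_{n-1}=O(1).$$

For $n$ within a fixed distance above $N$, the inequality $D_n\le J_{n-1}$ bounds $x_n$ from above. The first relation then gives $x_n=O(1)$ there. To carry this bound to lower shells, put

$$\Gamma_n=\ln(v_{n+2}v_{n+1}^b)-\tfrac{1+b}3\ln J_{n+1}=x_{n+2}+bx_{n+1}+O(1).$$

Use $\epsilon v_{n+1}+bv_{n-2}\ge v_{n+1}^\epsilon v_{n-2}^b$ in (5). For $n\ge m+3$ this gives

$$\Gamma_n-\Gamma_{n-3}\ge-\frac{D_n}{T_{n+1}}+\frac{1+b}3\ln\frac{J_{n-2}}{J_{n+1}}\ge\frac{cD_{n-1}-CD_n}{J_n}.\tag{11}$$

Three consecutive $\Gamma$'s have a bounded sum, and

$$\epsilon(\Gamma_{n-3}-\Gamma_{n-2})+b(\Gamma_{n-3}-\Gamma_{n-1})=(\epsilon^2+b)(x_{n-1}-x_n)+O(1).$$

Suppose that $\Gamma_{n-3}$ is the largest of these three and exceeds a large constant. Then $D_{n-1}/D_n$ is large, and (11) gives $\Gamma_n\ge\Gamma_{n-3}$.

Consequently $\max(\Gamma_{n-2},\Gamma_{n-1},\Gamma_n)$ cannot decrease once it is large. It is bounded at $n=N+2$, so it is bounded at all earlier $n$. The bounded sum gives $\Gamma_n=O(1)$. The cyclic linear system relating three $\Gamma$'s to three $x$'s has determinant $\pm(1+b^3)$, so $x_n=O(1)$. The estimates for $D_n$ and $q_n$ follow. ∎

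Until the end of section 4, constants may depend on $\mu$. Since $\ln(J_{n-1}/J_n)\le CR_n\le C\mu^{n-N}$ for $n\le N$, Lemma 1 gives

$$v_n\asymp\mu^N\qquad(m<n\le N+j).\tag{12}$$

For $m=0$ it follows that

$$F\le C\mu^{2N}\ \text{ if $N$ exists},\qquad F\le C\ \text{ otherwise}.\tag{13}$$

To check the second case, note that $R_2>1$ gives $v_n\le\mu^2$ for $n\ge2$, and (10) gives $t_3\le C$. If $t_2$ is not small, then $v_1=v_4/t_2\le C$. If $t_2$ is small, then (8) gives $D_2,D_3\ge cT_2$, so $v_1=T_2/(v_2v_3)\le C$.

# 3 Joining the inertial and viscous subranges

## 3.1 The inertial subrange

On a profile $T_n$ is bounded, so (8) gives

$$T_n-T_{n+1}=\sum_{j\ge0}(-b)^jD_{n-j}.\tag{14}$$

Hence $\ell_n=O(\mu^n)$ as $n\to-\infty$, and $v_n-A_n\to0$ for a positive sequence $A_n$ of period three. We put

$$A=(A_0A_1A_2)^{1/3},\qquad Z=\max_j|\ln(A_j/A)|.$$

Conversely, every positive triple $(A_j)$ determines exactly one solution of (5) with these asymptotics on a half-line $n\le k$, for $k$ sufficiently negative. Indeed, write (9) as

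$$\ell_n=-b\ell_{n-1}+O(\ell_{n-1}^2+|q_n|),\qquad\ln v_n=\ln A_n+\sum_{j\ge0}\ell_{n-2-3j}.$$

In the norm $\sup_{n\le k}\mu^{-n}|\ell_n|$, this is a contraction on a large ball, with constant $b/\mu+O(\mu^k)$. The argument also works for nearby complex triples, and with the coefficient $\mu^n$ in (5) replaced by $z\mu^n$. The solution is therefore analytic in the $A_j$ and in $z$.

Take all $A_j=1$. By uniqueness the solution has the form $\mathcal V(z\mu^n)$, where $\mathcal V(z)=1-\sum_{k\ge1}\gamma_kz^k$ converges near zero and

$$\mathcal V(\mu z)\mathcal V(\mu^2z)+z\mathcal V(z)=\mathcal V(z/\mu)\big[\epsilon\mathcal V(\mu z)+b\mathcal V(z/\mu^2)\big].\tag{15}$$

Thus $V_n=A\,\mathcal V(\mu^n/A)$ is the unmodulated solution with amplitude $A$.

**Lemma 2.** *All $\gamma_k$ are positive. There is a first index $n_0$ with $V_{n_0}\le0$, and the series for $V_n$ converges for all $n\le n_0$. The decrements $d_n=V_n-V_{n+1}$ are positive and increasing for $n<n_0$. Every profile has $Z>0$.*

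*Proof.* Let

$$\Lambda(i,j)=\mu^{i+2j}+\mu^{2i+j}-\epsilon(\mu^{i-j}+\mu^{j-i})-b(\mu^{-i-2j}+\mu^{-2i-j}).$$

This symmetric function vanishes at $(0,0)$ and increases strictly in each variable for $i,j\ge0$. Equation (15) gives $\gamma_1=1/\Lambda(0,1)$ and

$$\Lambda(0,k)\gamma_k=\tfrac12\sum_{i=1}^{k-1}\Lambda(i,k-i)\gamma_i\gamma_{k-i}-\gamma_{k-1}\qquad(k\ge2).$$

We have $\gamma_2>0$, because

$$\tfrac12\Lambda(1,1)-\Lambda(0,1)=(\mu-1)(1-\mu^{-3})(\mu^2-b)>0.$$

For $k\ge3$, the terms $i=1$ and $i=k-1$ together exceed $\gamma_{k-1}$, since $\Lambda(1,k-1)>\Lambda(1,0)$. Positivity follows by induction.

Let $[0,z_0)$ be the largest interval on which the series converges and $\mathcal V>0$. Then $z_0\le1/\gamma_1$. Solving (15) for $\mathcal V(\mu^2z)$ continues $\mathcal V$ analytically along $[0,\mu z_0)$. By Pringsheim's theorem [11], a power series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. Our radius is therefore at least $\mu z_0$, and $\mathcal V\le0$ on $[z_0,\mu z_0)$. The sequence $\mu^n/A$ meets this interval, which gives $n_0$.

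The properties of $d_n$ follow from $\gamma_k>0$. Finally, a profile with $Z=0$ would agree with $V$ far to the left. By (5) it would agree up to $n_0$, contradicting positivity. ∎

## 3.2 The viscous subrange

We now make the Fibonacci description of [7] exact. Let $\varphi=(1+\sqrt5)/2$ and $v_n=b^{-1}\mu^{n+3}e^{-X_n}$. Then (5) reads

$$X_n=X_{n-1}+X_{n-2}-\ln\theta_n,\qquad\theta_n=1+\frac{t_{n-1}(\epsilon-t_n)}b,\qquad t_n=\mu^3e^{X_{n-1}-X_{n+2}}.\tag{16}$$

For $\alpha>0$ and $\beta\in\mathbb R$, put $X_n^0=\alpha\varphi^n+\beta(-\varphi)^{-n}$. We seek $X=X^0+\zeta$ with

$$\zeta_n=\sum_{j\ge0}G_j\ln\theta_{n+2+j},\qquad(G_j)=(1,-1,2,-3,5,\dots),\tag{17}$$

where $G_j=G_{j-2}-G_{j-1}$. Suppose that $X_k^0,X_{k+1}^0\ge K$, with $K$ a large constant. For $n>k$ we have $X^0_{n+2}-X^0_{n-1}=2X_n^0\ge2K(n-k)$. Hence (17) is a contraction on the ball $\sup_{n\ge k}|\zeta_n|\le1$, and $\zeta_n=O(e^{-2K(n+1-k)})$. The same holds for nearby complex parameters. We obtain a positive tail, analytic in $(\alpha,\beta)$, with

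$$\partial_\beta\ln v_n=(-1)^{n+1}\varphi^{-n}(1+o(1))\qquad(n\to+\infty).\tag{18}$$

Every chain has such a tail. Indeed, (5) gives $v_n/v_{n-1}\le\mu^{-n}(\epsilon v_{n+1}+bv_{n-2})$, so $t_n\to0$ and $\ln\theta_n\to0$. Also $X_n\to\infty$. From (16),

$$X_{n+1}+X_n/\varphi=\sqrt5\,\alpha\varphi^n+O\big(\sup_{k>n}|\ln\theta_k|\big)$$

for some $\alpha$, necessarily positive. So $X_n=\alpha\varphi^n+O(1)$, and $\ln\theta_n$ decays doubly exponentially. Subtracting the series (17) from $X$ leaves a Fibonacci sequence $X^0$, as required.

We write $\alpha=\varphi^{-s}$. The shift (7) increases both $s$ and $m$ by one. If $N$ exists, then $v_n\le\mu^{N+1}$ for $n>N$, so $t_n\le\mu^{N-n}$ for $n\ge N+3$. Evaluate the last display at $n=N+j$, with $j$ a large constant, and use (12). This gives

$$N\le s+C.\tag{19}$$

## 3.3 A monotone shooting argument

Fix $\alpha$. Continue the tail to lower shells by solving (5) for $v_{n-2}$. Stop at the first nonpositive value and call its index $m(\beta)$. Put $m(\beta)=-\infty$ if there is none.

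Write $\partial_\beta\ln v_n=(-1)^{n+1}z_n$ and define

$$P_n=z_{n-1}+z_{n+2},\qquad Q_n=z_{n-1}+z_n+z_{n+1}.$$

Then $\partial_\beta\ln t_n=(-1)^{n+1}P_n$ and $\partial_\beta\ln q_n=(-1)^{n+1}Q_n$.

**Lemma 3.** *For $n\ge m(\beta)+2$ we have $Q_n>P_n>P_{n+1}>0$.*

*Proof.* Put $\Delta_n=P_{n-1}-P_n$, $e_n=Q_n-P_n$ and $g_n=\epsilon t_n/b$. Differentiating (9) gives

$$\Delta_n=g_{n-1}P_n+\theta_ne_n,\qquad0<\theta_n=1+g_{n-1}-t_{n-1}t_n/b.\tag{20}$$

Expansion in the $z$'s verifies the identity

$$e_n-\Delta_{n+2}=2\Delta_{n+3}+\Delta_{n+4}-(\Delta_{n+6}-e_{n+6}).\tag{21}$$

We prove $P_n>0$, $\Delta_n>0$ and $e_n\ge\Delta_{n+2}$ by downward induction, omitting $\Delta_n$ at $n=m+2$. By (18), these inequalities hold for all large $n$.

Assume them above $n$. Let $k=n+4$ and

$$Y=\Delta_{k+2}-e_{k+2}=P_{k+1}-Q_{k+2}.$$

We claim that $\Delta_k\ge Y$, and may assume $Y>0$. By (20),

$$Y\le g_{k+1}Q_{k+2}\le g_{k+1}P_{k+1},\qquad P_k\ge(1+g_k)P_{k+1}.$$

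Equation (9) gives $g_{k+1}\le\epsilon(1+g_k)/t_k$. Together these give $\epsilon P_k\ge t_kY$. Also $e_k\ge\Delta_{k+2}\ge Y$. Therefore

$$\Delta_k\ge(t_{k-1}t_k/b+\theta_k)Y=(1+g_{k-1})Y\ge Y.$$

Now (21) gives $e_n\ge\Delta_{n+2}>0$. Finally $P_n=P_{n+1}+\Delta_{n+1}>0$, and (20) gives $\Delta_n>0$. ∎

**Lemma 4.** *For each $s$ and each $m\in\mathbb Z\cup\{-\infty\}$ there is exactly one chain, with $\beta=\beta_m(s)$. These functions, and the triple $A_j(s)$ of the profile, are real-analytic. As $m\to-\infty$, $\beta_m\to\beta_{-\infty}$ locally uniformly.*

*Proof.* We use the following observation twice. Suppose that $v_k\downarrow0$, while $v_{k+1}\asymp1$ and $v_{k+2},v_{k+3}$ stay positive and bounded. Equation (5) at $k+1$ gives $v_{k-1}\to+\infty$. Equation (5) at $k$ then gives $v_{k-2}<0$.

For finite $m=m(\beta)$ we have

$$v_m=b^{-1}v_{m+3}(t_{m+2}+q_{m+2}-\epsilon).$$

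If $v_m<0$, the function $m(\beta)$ is locally constant. If $v_m=0$, Lemma 3 shows that $\partial_\beta v_m$ is nonzero, with sign $(-1)^{m+1}$. By the observation, $m(\beta)$ equals $m$ on one side of this point and $m-2$ on the other.

Thus the sets where $m(\beta)$ is odd and where it is even are open. The function is locally nonincreasing on the odd set and locally nondecreasing on the even set. Also $m(\beta)\to-\infty$ as $\beta$ approaches any point where $m=-\infty$. Hence a component of the odd set cannot have a finite left endpoint, and a component of the even set cannot have a finite right endpoint.

For large $k$, choose $\beta$ so that $X^0_{k+1}=K$. Then $X_k^0\to\infty$ as $k\to\infty$. After shifting $k$ to zero by (7), the observation gives $m(\beta)=k-2$. So both sets are nonempty, and $m$ is unbounded above on each. They are therefore $(-\infty,\beta_-)$ and $(\beta_+,\infty)$, with $\beta_-\le\beta_+$ finite.

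On each half-line, $m(\beta)$ runs monotonically through all integers of its parity. Its jumps are exactly the points $\beta_m$. These are analytic in $s$ by the implicit function theorem.

The interval $[\beta_-,\beta_+]$ consists of profiles, and

$$\int_{\beta_-}^{\beta_+}P_n\,d\beta=|\ell_n(\beta_+)-\ell_n(\beta_-)|\to0\qquad(n\to-\infty).$$

Since $P_n>0$ increases as $n$ decreases, $\beta_-=\beta_+$.

For analyticity of the profile, match four consecutive values of the tail with those of the solution in section 3.1. These are four analytic equations for $(A_0,A_1,A_2,\beta)$. Varying the $A_j$ produces a variation of $\ell_n$ that tends to zero at $-\infty$. By Lemma 3, varying $\beta$ does not. A null vector of the Jacobian therefore has $d\beta=0$, and then $dA_j=0$. The implicit function theorem applies.

Finally, $\beta_m\to\beta_{-\infty}$ monotonically within each parity. Dini's theorem makes the convergence locally uniform. ∎

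# 4 Viscosity dependence of the solution

We now prove Theorem 1. Lemma 4 with $m=0$, together with (6), gives the analytic curve. By (13) and (19), $F$ is bounded for $s$ bounded above. So $\nu\to0$ forces $s\to+\infty$.

Let $0\le s\le3$. By (7), the chain with left end 0 and parameter $s+3j$ is a shift of the chain with left end $m=-3j$ and parameter $s$. As $j\to\infty$, the latter converges shell by shell to the profile, uniformly in $s$. Its index $N$ stays bounded. Hence (12) gives $v_n\asymp1$ and $D_n=O(\mu^n)$ for $m<n\le0$.

The homogeneous solutions of (8) are $1$ and $(-b)^n$. Since $T_{m+1}=0$,

$$T_n=\frac{T_{m+2}}{1+b}\big(1-(-b)^{n-m-1}\big)+O(\mu^n)\qquad(m+2\le n\le0).$$

Fix a negative $k\equiv1\pmod3$, and multiply the ratios $v_{n-1}/v_{n+2}=T_n/T_{n+1}$ for $n=m+2,m+5,\dots,k-2$. We obtain

$$v_{m+1}=\Pi v_k\big(1+O(\mu^k+b^{k-m})\big),\qquad T_{m+2}=(1+b)T_k\big(1+O(\mu^k+b^{k-m})\big).$$

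Let $m\to-\infty$ and then $k\to-\infty$. This gives $v_{m+1}\to\Pi A_1$ and $T_{m+2}\to(1+b)A^3$. Undoing the shift, we find

$$\mu^{-3j}v_1(s+3j)\to\Pi A_1(s),\qquad\mu^{-6j}F(s+3j)\to\frac{(1+b)A(s)^3}{\Pi A_1(s)}.$$

Substitution in (6) proves (3), with

$$\Phi=\Big(\frac{A_1}A\Big)^{3/2},\qquad\psi(s)=hs+\frac12\ln\frac{\mu^2f\,\Pi A_1(s)}{\lambda(1+b)A(s)^3}.\tag{22}$$

Uniqueness of the profile and (7) give $A_n(s+1)=\mu A_{n-1}(s)$, the cyclic symmetry observed in [9]. So $\psi$ and $\Phi$ have period 3, the product of the three translates of $\Phi$ is 1, and

$$\max_{j=0,1,2}|\ln\Phi(s+j)|=\tfrac32Z(s).\tag{23}$$

This is positive by Lemma 2. In particular $\Phi$ is not constant. Continuity of $\nu(s)$ gives solutions for all small $\nu$.

Finally, let $\mathcal J_*$ be any proposed limit of the flux. By analyticity, $\mathcal J_0\Phi(s)=\mathcal J_*$ has finitely many solutions modulo 3. Choose $\vartheta$ that differs, modulo $3h$, from $\psi(s)-hs$ at all of them. By (3), no sequence of positive solutions with $\ln\nu=\vartheta-3hj$ has $\mathcal J_*$ as an accumulation value of its flux. ∎

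# 5 Shell distance dependence of the solution

By (23), Theorem 2 amounts to $Z\asymp h^\sigma$. In this section $h\le1$, and all constants depend only on $\epsilon$.

We compare a profile $v$ with the unmodulated solution $V$ of the same amplitude $A$. We shall see that $V$ falls from $A$ to order $hA$ before it comes within a few shells of its zero, and that the modulation grows like $V^{-\sigma}$ along the way. Continuum descriptions of shell models appear in [12, 13]; here we need error bounds for the discrete equations.

## 5.1 Averaging over three shells

For a sequence $x$, let $\mathbf x_n\in\mathbb R^{\mathbb Z/3}$ consist of $x_{n-1},x_n,x_{n+1}$, indexed by residue. A superscript $\perp$ denotes projection onto the plane of vectors with sum zero. Define

$$(M\mathbf x)_j=x_{j-1}+bx_{j+1}.$$

This circulant matrix has eigenvalue $1+b$ on constant vectors. On the plane it acts as multiplication by a complex number with real part $-(1+b)/2$ and squared modulus $1-b+b^2$. Since $\sigma=(1+b)^2/(1-b+b^2)$, the matrix $-2M^{-1}$ acts on the plane as a complex number with real part

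$$\frac{1+b}{1-b+b^2}=\frac\sigma{1+b}.\tag{24}$$

We use the following rule. Suppose that $a_k=x_{k+2}-x_{k-1}$ is bounded for $k\le n+2$, and that in this range

$$a_k+ba_{k-1}=-S_k+O(E_k),\qquad S_k-S_{k-3}=O(E_k),$$

with $E_k$ nondecreasing. Subtract the first relation at $k-3$ and sum a geometric series. This gives $a_k-a_{k-3}=O(E_k)$. The three relations at $n,n+1,n+2$ then become

$$M(\mathbf x_{n+3}-\mathbf x_n)=-\mathbf S_n+O(E_{n+2}).\tag{25}$$

## 5.2 The modulation is small away from the VSR

Let $w_n=\ln v_n$ and $\xi_n=\mathbf w_n^\perp$.

**Lemma 5.** *For every $\eta>0$ there is $\rho_\eta>0$ such that $h,R_n\le\rho_\eta$ implies $|\xi_n|\le\eta$.*

*Proof.* For $n\le N$, Lemma 1 gives bounded $\xi_n$ and

$$R_{n+1}-R_n\asymp R_n(R_n+h),\qquad\sum_{k\le n}R_k(R_k+h)\le CR_n.\tag{26}$$

It also gives $J_{n-j}\le J_ne^{CjR_n}$. For small $R_n$, equation (14) therefore yields $\ell_n=O(R_n)$. From (9),

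$$\ell_n+b\ell_{n-1}=-q_n+O(R_n^2),\qquad\frac{q_n}{q_{n-3}}=\frac{\mu^3t_{n-2}}{t_{n-3}t_{n-1}}=1+O(R_n+h).$$

Rule (25) now gives

$$M(\mathbf w_{n+3}-\mathbf w_n)=-\mu^nT_n^{-1/3}e^{2\xi_n}+O\big(R_n(R_n+h)\big),$$

with the exponential taken componentwise.

Let $\Psi_n$ be the sum of the components of $e^{2\xi_n}$, minus 3. For bounded $\xi_n$ we have $\Psi_n\asymp|\xi_n|^2\asymp|(e^{2\xi_n})^\perp|^2$. By (24),

$$\Psi_{n+3}-\Psi_n\ge cR_n\Psi_n-CR_n(R_n+h).$$

Suppose that $\Psi_n\ge\eta'>0$. Choose $\rho$, depending on $\eta'$, so that by (26) the errors sum to at most $\eta'/2$ while $R\le\rho$. We may assume $R_n\le\rho$. Along $k=n,n+3,\dots$ with $R_k\le\rho$, we then have $\Psi_k\ge\eta'/2$. Since $\Psi$ is bounded, $\sum R_k\le C/\eta'$.

On the other hand, (26) gives $R_k\ge c\ln[(R_{k+3}+h)/(R_k+h)]$. Hence $R_n+h\ge\rho e^{-C/\eta'}$, which proves the lemma. ∎

## 5.3 The unmodulated solution

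For $n<n_0$, put $r_n=\mu^n/V_n$. This sequence is increasing. Equation (5) for $V$ reads

$$V_{n+1}(d_{n-1}+d_n+d_{n+1})+bV_{n-1}(d_{n-2}+d_{n-1}+d_n)=\mu^nV_n\qquad(n+2\le n_0).$$

By Lemma 2, it gives $d_n\le\mu^n/b$. If $r_n$ is small, it also gives $V_{n+1}\ge V_n/2$ and $d_{n+1}\le2\mu^n$, so that $V_{n+2}>0$. Thus $r_n$ ceases to be small before $n$ reaches $n_0-2$. Bounding every decrement by $d_{n+1}$ gives $d_{n+1}\ge c\mu^n$.

So $d_n\asymp\mu^n$ while $r_n$ is below a small constant. In that range

$$r_{n+1}-r_n\asymp r_n(r_n+h),\qquad\sum_{k\le n}r_k(r_k+h)\le Cr_n,\qquad\frac A{V_n}\asymp1+\frac{r_n}h.\tag{27}$$

The last estimate follows by summing $d_k\asymp\mu^k$.

Mark quantities belonging to $V$ with a tilde. We have $\tilde\ell_n=O(r_n)$ and $\tilde q_n=r_n+O(r_n^2)$, hence $\tilde\ell_n+b\tilde\ell_{n-1}=-r_n+O(r_n^2)$. Summation gives

$$\sum_{k\le n}r_k=3(1+b)\ln(A/V_n)+O(1).\tag{28}$$

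Define $W_n=(A/V_n)^\sigma$. Then $W_{n+1}-W_n\asymp r_nW_n$, and so $\sum_{k<n}r_kW_k\le CW_n$.

## 5.4 Growth of the modulation

Put $y_n=\ln(v_n/V_n)$ and $Y_n=\sup_{k\le n+1}|y_k|$. As $n\to-\infty$, the vector $\mathbf y_n$ tends to $(\ln(A_j/A))_j$. This limit lies in the plane and has maximum norm $Z>0$.

Suppose that $r_n$ is small and $Y_n\le1$. Then $R_n\le\mu^nT_n^{-1/3}\le Cr_n$, so Lemma 1 applies and $R_n\asymp r_n$. Subtract the equations $\ell_n=\ln(\epsilon+be^{-\ell_{n-1}}-q_n)$ for $v$ and for $V$. With $a_n=y_{n+2}-y_{n-1}$, the mean value theorem gives

$$a_n=-(b+O(r_n))a_{n-1}-(1+O(r_n))\,\tilde q_n\big(e^{y_n-y_{n-1}-y_{n+1}}-1\big).$$

Hence $a_n=O(r_nY_n)$ and $Y_{n+1}\le(1+Cr_n)Y_n$. Rule (25) applies with

$$S_n=r_n(y_n-y_{n-1}-y_{n+1}),\qquad E_n=r_nY_n(r_n+h+Y_n).$$

It gives

$$\mathbf y_{n+3}=(I+r_nB)\mathbf y_n+O(E_n),\tag{29}$$

where $B=-2M^{-1}$ on the plane and $B=1/(1+b)$ on constant vectors.

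Restrict $n$ and $k$ to multiples of three. By (24), (27) and (28), the product of the matrices $I+r_jB$ from $k$ to $n$ acts on the plane as a rotation times a factor $\asymp W_n/W_k$. On constant vectors its norm is at most $CW_n/W_k$, because $\sigma>1$.

We claim that, for suitable constants $K,\rho,\eta$,

$$Y_n\le KZW_n,\qquad|\mathbf y_n^\perp|\ge cZW_n\qquad\text{whenever }r_n\le\rho,\ ZW_n\le\eta.\tag{30}$$

For $K\ge2$, the first bound holds near $-\infty$. Assume it at all $k<n$. The errors in (29) then contribute to $\mathbf y_n$ at most

$$CW_n\sum_{k<n}\frac{E_k}{W_k}\le CKZW_n\sum_{k<n}r_k(r_k+h+KZW_k)\le CK(\rho+K\eta)\,ZW_n.$$

The homogeneous part lies in the plane and has size $\asymp ZW_n$. Choose $K$ large, and then $\rho$ and $\eta$ small. The induction closes and gives both bounds in (30).

## 5.5 Proof of Theorem 2

For small $h$, Lemma 5 with $n\to-\infty$ gives $Z<\eta$. So the two conditions in (30) hold near $-\infty$. Let $n_*$ be the last multiple of three at which they both hold.

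We claim that $r_{n_*}\ge c$. This is clear if $r_{n_*+3}>\rho$. Otherwise $ZW_{n_*}\ge c\eta$, and (30) gives $|\mathbf y_{n_*}^\perp|\ge c\eta$. Now $\xi_n=\mathbf y_n^\perp+O(r_n)$ and $R_n\asymp r_n$. If $r_{n_*}$ and $h$ were both sufficiently small, this would contradict Lemma 5.

Thus $r_{n_*}\asymp1$, and (27) gives

$$W_{n_*}\asymp h^{-\sigma}.\tag{31}$$

The upper bound $Z\le Ch^\sigma$ follows from $ZW_{n_*}\le\eta$.

For the lower bound, we use $d_{n_*}\ge cV_{n_*}$ and the fact that the decrements increase. Together they give $n_0\le n_*+L$, with $L$ depending only on $\epsilon$. Since $R_{n_*}\asymp1$ and $n_*\le N$, Lemma 1 gives $v_n\asymp\mu^{n_*}$ for $n_*-2\le n\le n_*+L$.

Both $v$ and $V$ obey the forward recursion

$$v_{n+2}=\epsilon v_{n-1}+\frac{bv_{n-1}v_{n-2}-\mu^nv_n}{v_{n+1}}.$$

After division by $\mu^{n_*}$, this recursion is uniformly Lipschitz near $v$ for these $L$ steps. If $Y_{n_*}$ were below a small constant, it would give $V_{n_0}\ge v_{n_0}/2>0$, which is false. Hence $Y_{n_*}\ge c$. By (30) and (31), $Z\ge ch^\sigma$.

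This proves (4). The three numbers $\ln\Phi(s+j)$ sum to zero, so $\max\Phi-\min\Phi\asymp h^\sigma$ as well. ∎

# 6 Summary and conclusions

The viscosity oscillation seen in [7] is present for every $0<\epsilon<1$, every shell ratio and every dissipation exponent $p>2/3$. Its cause is that the unmodulated Kolmogorov solution always becomes nonpositive. A positive solution must therefore carry a modulation of period three, and changing the viscosity permutes that modulation cyclically.

For closely spaced shells, the modulation reaches order one only where the compensated velocity has fallen to a fraction of order $h$ of its inertial value. Toward larger scales it decays like $V^{-\sigma}$. The linear estimate of [7] is therefore replaced by

$$\frac{\Delta\mathcal J}{\mathcal J_0}\asymp\Big[\big(p-\tfrac23\big)\ln\lambda\Big]^{(2-\epsilon)^2/(1-\epsilon+\epsilon^2)}.$$

The exponent is generally not an integer, which is consistent with the non-analytic behavior reported there.

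Our results concern positive static solutions, with $\nu\to0$ taken first and $\epsilon$ fixed. We have not addressed their stability. We have also not shown that $\nu(s)$ is monotone, so the curve may have folds; both theorems hold whether or not it does.

# References

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] A. Cheskidov and S. Friedlander, The vanishing viscosity limit for a dyadic model, Physica D **238**, 783 (2009).

[3] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973).

[4] M. Yamada and K. Ohkitani, J. Phys. Soc. Jpn. **56**, 4210 (1987).

[5] L. Biferale, A. Lambert, R. Lima and G. Paladin, Transition to chaos in a shell model of turbulence, Physica D **80**, 105 (1995).

[6] L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Scaling and dissipation in the GOY shell model, Phys. Fluids **7**, 617 (1995).

[7] N. Schörghofer, L. Kadanoff and D. Lohse, How the viscous subrange determines inertial range properties in turbulence shell models, arXiv:chao-dyn/9502014.

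[8] L. Kadanoff, D. Lohse and N. Schörghofer, Scaling and linear response in the GOY turbulence model, arXiv:chao-dyn/9603011.

[9] A. A. Mailybaev, Spontaneous stochasticity of velocity in turbulence models, arXiv:1504.00575.

[10] A. A. Mailybaev, RG approach to the inviscid limit for shell models of turbulence, arXiv:2408.04659.

[11] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Theorem IV.6.

[12] K. H. Andersen, T. Bohr, M. H. Jensen, J. L. Nielsen and P. Olesen, Pulses in the zero-spacing limit of the GOY model, arXiv:chao-dyn/9905016.

[13] A. Cheskidov, S. Friedlander and R. Shvydkoy, A continuous model for turbulent energy cascade, arXiv:1112.5376.
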